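\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\hf}{H_{\rm f}}
\newcommand{\pf}{P_{\rm f}}
\newcommand{\mass}{m_{\rm eff}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{The second order mass divergence\\ in nonrelativistic QED: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a spinless electron coupled to the radiation field with ultraviolet
cutoff $\La$, the inverse effective mass has an expansion
$1-\alpha a_1-\alpha^2a_2+O(\alpha^3)$ in the fine structure constant.
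Hiroshima and Spohn proved that $a_2$ grows like $\sqrt\La$. We give a short
proof, starting from the Hamiltonian. A single pointwise bound reduces $a_2$
to one elementary integral. The argument also yields the constant and an
error term,
$$a_2=\frac{\sqrt\La}{\pi}+O\big((\log\La)^2\big).$$
\end{abstract}

\section{Introduction}

To first order in the fine structure constant, the mass of the electron in
nonrelativistic QED diverges logarithmically with the ultraviolet cutoff.
Hiroshima and Spohn \cite{HS} discovered that the next order diverges like the
square root of the cutoff. The purpose of this note is to prove their theorem
by a much shorter route.

We begin with the model. Units are such that $\hbar$, the speed of light and
the bare mass equal $1$. Let $\FF$ be the boson Fock space over
$L^2(\RR^3\times\{1,2\})$, with vacuum $\Omega$, field energy
$\hf={\rm d}\Gamma(|k|)$ and field momentum $\pf={\rm d}\Gamma(k)$. Given
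cutoffs $0<\kappa<\La$, put
$$S=\{k\in\RR^3:\kappa\le|k|\le\La\},\qquad
g(k)=(16\pi^3|k|)^{-1/2}\,1_S(k).$$
The vector potential is $A=A^++A^-$, where
$$A^+=\sum_{j=1,2}\int g(k)\,\ep(k,j)\,a^*(k,j)\dd k,\qquad A^-=(A^+)^*,$$
and $\ep(k,1),\ep(k,2)$ are real orthonormal vectors perpendicular to $k$.
At total momentum $p\in\RR^3$ and charge $e$, the Wick ordered Hamiltonian
and its lowest energy are
\begin{equation}\label{H}
H(p)=\tfrac12:\!(p-\pf-eA)^2\!:+\,\hf,\qquad E(p,e)=\inf\sigma(H(p)).
\end{equation}
With $\alpha=e^2/4\pi$, the effective mass and the coefficients $a_1,a_2$ are
defined by
\begin{equation}\label{mass}
\frac1{\mass}=\frac13\Delta_pE(p,e)\Big|_{p=0}
=1-\alpha\,a_1(\La,\kappa)-\alpha^2a_2(\La,\kappa)+O(\alpha^3).
\end{equation}
For a general bare mass $m$, read $\mass/m$, $\La/m$, $\kappa/m$ in place of
$\mass$, $\La$, $\kappa$.

The main theorem of \cite{HS}, Theorem 4.1 there, says that
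$\lim_{\La\to\infty}a_2(\La,\kappa)/\sqrt\La$ lies between two strictly
positive constants. We prove that
\begin{equation}\label{limit}
\lim_{\La\to\infty}\frac{a_2(\La,\kappa)}{\sqrt\La}=\frac1\pi .
\end{equation}

In \cite{HS} both the ground state and its $p$-derivative are expanded to
third order in $e$, which leads to six integrals. Five of them are
differentiated in $\La$ and bounded with the help of four auxiliary integral
estimates. The lower bound needs a further analysis of explicit
antiderivatives. Our proof is simpler at three points. First, we expand in $e$
before differentiating in $p$, so that only a one-photon and a two-photon
vector have to be computed. Second, a single pointwise bound disposes of
everything except one positive term. Third, in suitable variables that term
reduces to $\int_0^{\pi/2}\sin^4\theta\dd\theta$, which gives the upper and
the lower bound together. No result of \cite{HS} is used.

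Several ingredients have earlier sources. The restriction to photons with
$|k|\ge\kappa$, and the identification of the dominant term, are due to
\cite{HS}. The energy inequality \eqref{soft} is of a type going back to
Fr\"ohlich \cite{Fr}. Hainzl and Seiringer \cite{HaSe} read off the first
order mass from the $p$-dependent energy, as we do at the next order. Formula
\eqref{wigner} is an instance of Wigner's $2n+1$ rule of perturbation theory,
and the same structure appears in the self-energy expansion of Catto and
Hainzl \cite{CH}. The variables of Section 4.2 are those of Hylleraas
\cite{Hy} for the helium atom. As to related results, the method of \cite{HS}
was extended to spin $1/2$ by Hiroshima and Ito \cite{HI}, and to the Nelson
model by Hiroshima and Osawa \cite{HO}. The limit $\La\to\infty$ at fixed
$\alpha$ is a different problem, for which a recent preprint of Futakuchi
\cite{Fu} gives superlinear growth of $\mass$. We are not aware of an earlier
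evaluation of the limit \eqref{limit}.

Section 2 justifies the expansion \eqref{mass}. Section 3 expresses $a_2$ as
an integral over two photon momenta, and Section 4 determines its growth.

\section{Analyticity of the ground state}

In Sections 2 and 3 the cutoffs $0<\kappa<\La$ are fixed. Let
$H_0=\frac12\pf^2+\hf$. By transversality $\pf\cdot A=A\cdot\pf$, so
$$H(p)=\tfrac12p^2+T+eV+e^2W,$$
where
$$T=H_0-p\cdot\pf,\qquad V=(\pf-p)\cdot A,\qquad
W=\tfrac12A^+\!\cdot A^++A^+\!\cdot A^-+\tfrac12A^-\!\cdot A^-.$$
The number of photons with momentum in $S$ is at most $\hf/\kappa$. Hence $A$
is $\hf^{1/2}$-bounded and $W$ is $\hf$-bounded. Consequently $A\cdot\pf$ and
$W$ are $H_0$-bounded, while $\pf$ and $A$ are $H_0$-bounded with relative
bound zero. By the Kato--Rellich theorem, if $|e|$ is small then $H(p)$ is
self-adjoint on the domain of $H_0$ for every $p$. It is reduced by the Fock
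space $\FF_\kappa\subset\FF$ of photons with $|k|\ge\kappa$.

\begin{lemma}\label{analytic}
Near $(p,e)=(0,0)$ the energy $E(p,e)$ is analytic, and even in $e$. It is an
eigenvalue of $H(p)$ with an eigenvector $\psi(p,e)\in\FF_\kappa$ which is
analytic in the graph norm of $H_0$ and satisfies $(\Omega,\psi)=1$ and
$\psi(p,0)=\Omega$.
\end{lemma}

\begin{proof}
On $\FF_\kappa$ we use regular perturbation theory, as in
\cite[Section XII.2]{RS}. There $H_0$ has the simple eigenvalue $0$, and the
rest of its spectrum lies in $[\kappa,\infty)$. The difference $H(p)-H_0$ is a
polynomial in $(p,e)$ with $H_0$-bounded coefficients and no constant term.
For small $(p,e)$ the Neumann series for $(H_0+1)(H(p)-z)^{-1}$ therefore
converges uniformly on the circle $|z|=\kappa/2$ and on the half-line
$z\le-\kappa/2$. So the Riesz projection $\Pi$ of the circle is analytic and
of rank one, and there is no spectrum to its left. Thus
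$\psi=\Pi\Omega/(\Omega,\Pi\Omega)$ is an analytic eigenvector, with the
analytic eigenvalue
$$\tilde E(p,e)=\inf\sigma\big(H(p)|_{\FF_\kappa}\big).$$
For $e=0$ and small $p$ we have $\psi=\Omega$ and $\tilde E=p^2/2$.

It remains to see that photons with $|k|<\kappa$ do not lower the energy. In
the presence of such photons with momenta $k_1,\dots,k_n$, the operator $H(p)$
acts as $H(p-\sum_ik_i)|_{\FF_\kappa}+\sum_i|k_i|$. Hence $E(p,e)=\tilde
E(p,e)$, provided that
\begin{equation}\label{soft}
\tilde E(p-k,e)+|k|\ge\tilde E(p,e)\qquad\text{for all }k\in\RR^3 .
\end{equation}
Since $\nabla_p\tilde E(0,0)=0$, there is $\delta>0$ such that
$|\nabla_p\tilde E|\le1$ for $|p|,|e|\le2\delta$. This gives \eqref{soft} when
$|k|,|p|,|e|\le\delta$. For $|k|>\delta$ we use that Wick ordering subtracts
$e^2\|g\|_2^2$ from a nonnegative operator, so that
$\tilde E(p-k,e)\ge-e^2\|g\|_2^2$. Also
$\tilde E(p,e)\le(\Omega,H(p)\Omega)=p^2/2$. Thus \eqref{soft} holds in this
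case too, once $p^2/2+e^2\|g\|_2^2\le\delta$.

Finally, conjugation with $(-1)^N$, where $N$ is the photon number, changes
$e$ into $-e$.
\end{proof}

\section{Effective mass}

For two photons $(k_1,j_1)$ and $(k_2,j_2)$ we write $r_i=|k_i|$,
$\ep_i=\ep(k_i,j_i)$ and $q=k_1+k_2$. With $F(r)=r+r^2/2$ we put
$$F_i=F(r_i),\qquad D=r_1+r_2+\tfrac12q^2,\qquad
b=\frac1{F_1}+\frac1{F_2},\qquad c=\ep_1\cdot\ep_2 .$$
Thus $F_i$ and $D$ are the values of $H_0$ on one and on two photons. We also
abbreviate
$$\av f=\int_S\!\int_S f\;\frac{{\rm d}k_1\dd k_2}{r_1r_2}.$$

\subsection{The energy up to order $e^4$}

By Lemma \ref{analytic}, for small $(p,e)$,
$$E(p,e)=\tfrac12p^2+e^2E_2(p)+e^4E_4(p)+\cdots,\qquad
\psi=\Omega+e\psi_1+e^2\psi_2+\cdots,$$
where every $\psi_n$ is orthogonal to $\Omega$.

\begin{lemma}\label{energy}
Let
$$u_i=\frac{p\cdot\ep_i}{F_i-p\cdot k_i},\qquad
M=c+(q-p)\cdot(\ep_1u_2+\ep_2u_1).$$
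Then
\begin{equation}\label{E4}
E_4(p)=\frac1{(16\pi^3)^2}\sum_{j_1,j_2}
\av{c\,u_1u_2-\frac{M^2}{2(D-p\cdot q)}}+O(|p|^4).
\end{equation}
\end{lemma}

\begin{proof}
The orders $e$, $e^2$, $e^3$ of the eigenvalue equation are
$$T\psi_1=-V\Omega,\qquad T\psi_2=E_2\Omega-V\psi_1-W\Omega,\qquad
T\psi_3=(E_2-W)\psi_1-V\psi_2 .$$
The vacuum components of the orders $e^2$ and $e^4$ give
$E_2=(V\Omega,\psi_1)$ and $E_4=(V\Omega,\psi_3)+(W\Omega,\psi_2)$. We
eliminate $\psi_3$ by $(V\Omega,\psi_3)=-(\psi_1,T\psi_3)$ and obtain
\begin{equation}\label{wigner}
E_4=(\psi_1,W\psi_1)-(\psi_2,T\psi_2)-E_2\|\psi_1\|^2 .
\end{equation}

For $|p|<1$ the operator $T\ge(1-|p|)\hf$ is invertible on the orthogonal
complement of $\Omega$ in $\FF_\kappa$. Since $V\Omega=-p\cdot A^+\Omega$, the
vector $\psi_1$ is the one-photon state with wave function $g(k_1)u_1$. In
particular $E_2\|\psi_1\|^2=O(|p|^4)$, and
$(\psi_1,W\psi_1)=\sum_{\mu=1}^3\|A^-_\mu\psi_1\|^2$ is the first term of
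\eqref{E4}.

The vector $-T\psi_2$ is orthogonal to $\Omega$. It is therefore the
two-photon part of $W\Omega+V\psi_1$, namely
$$\tfrac12A^+\!\cdot A^+\Omega+(\pf-p)\cdot A^+\psi_1,$$
whose symmetric wave function is $g(k_1)g(k_2)M/\sqrt2$. On two photons $T$ is
multiplication by $D-p\cdot q$, so $-(\psi_2,T\psi_2)$ is the second term of
\eqref{E4}.
\end{proof}

\subsection{An explicit expression for $a_2$}

\begin{lemma}\label{formula}
Let $v=(q\cdot\ep_1)\,\ep_2/F_2+(q\cdot\ep_2)\,\ep_1/F_1$. Then
\begin{equation}\label{a2}
a_2(\La,\kappa)=\frac{\av K}{48\pi^4},\qquad
K=\sum_{j_1,j_2}\left\{\frac{c^2q^2}{D^3}+\frac{2c\,q\cdot v}{D^2}
+\frac{v^2-2c^2b}{D}-\frac{2c^2}{F_1F_2}\right\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mass}, $a_2=-\frac13(4\pi)^2\Delta_pE_4(0)$. We may differentiate
\eqref{E4} under the integral, because $S$ is bounded and the denominators are
at least $(1-|p|)\kappa$. The error term is analytic and does not contribute.
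At $p=0$,
$$u_i=0,\qquad\nabla_pu_i=\frac{\ep_i}{F_i},\qquad
\Delta_pu_i=\frac{2\,\ep_i\cdot k_i}{F_i^2}=0 .$$
Hence, again at $p=0$,
$$M=c,\qquad\nabla_pM=v,\qquad\Delta_pM=-2cb,\qquad
\Delta_p(c\,u_1u_2)=\frac{2c^2}{F_1F_2}.$$
The function $(D-p\cdot q)^{-1}$ has gradient $q/D^2$ and Laplacian $2q^2/D^3$
there. The product rule now gives \eqref{a2}.
\end{proof}

\section{Main theorem}

As in \cite{HS}, we define $a_2(\La,0)$ by putting $\kappa=0$ in the integral
for $a_2$. The estimates of this section hold for $\kappa\ge0$, and show in
particular that this integral converges absolutely.

\begin{theorem}\label{main}
For all $0\le\kappa<\La$,
$$\left|a_2(\La,\kappa)-\frac{\sqrt\La-\sqrt\kappa}{\pi}\right|
\le19\log^2(1+\La/2)+3\log(1+\sqrt\La).$$
In particular $a_2(\La,\kappa)/\sqrt\La\to1/\pi$ as $\La\to\infty$, for every
fixed $\kappa\ge0$.
\end{theorem}

We first show that $K$ may be replaced by $2q^2/D^3$, and then integrate this
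function. Let $X$ be the cosine of the angle between $k_1$ and $k_2$.

\subsection{The remainder}

\begin{lemma}\label{remainder}
We have $\av{|K-2q^2/D^3|}\le140L^2$, where
$$L=\int_{|k|\le\La}\frac{{\rm d}k}{|k|F(|k|)}=8\pi\log(1+\La/2).$$
\end{lemma}

\begin{proof}
Clearly $|c|\le1$, $q^2\le2D$ and $|v|\le|q|\,b$. Since
$q\cdot\ep_1=k_2\cdot\ep_1$, $q\cdot\ep_2=k_1\cdot\ep_2$ and $r_i^2\le2F_i$,
we also have
$$v^2\le\frac{2r_1^2}{F_1^2}+\frac{2r_2^2}{F_2^2}\le4b.$$
So for each of the four pairs $(j_1,j_2)$, the second and the third term in
\eqref{a2} are each at most $4b/D$ in modulus.

In the first term, $\sum_{j_1,j_2}c^2=1+X^2=2-(1-X^2)$. From
$q^2=(r_1+r_2X)^2+(1-X^2)r_2^2$ we get $(1-X^2)F_2\le D$, and by symmetry
$(1-X^2)F_1\le D$. Hence
$$\frac{(1-X^2)q^2}{D^3}\le\frac{2(1-X^2)}{D^2}\le\frac bD .$$
Altogether,
\begin{equation}\label{pointwise}
\left|K-\frac{2q^2}{D^3}\right|\le\frac{33\,b}{D}+\frac8{F_1F_2}.
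\end{equation}

Obviously $\av{1/(F_1F_2)}\le L^2$. For the other term note that
$D\ge F(|q|)$. Fix $k_2$ and split the $k_1$-integral according to whether
$r_1\le|q|$ or $|q|<r_1$. As $F$ is increasing,
$$\int_S\frac{{\rm d}k_1}{r_1D}\le
\int_{r_1\le\La}\frac{{\rm d}k_1}{r_1F(r_1)}
+\int_{|q|\le\La}\frac{{\rm d}q}{|q|F(|q|)}=2L .$$
Therefore $\av{b/D}=2\av{1/(F_2D)}\le4L^2$, and the lemma follows from
\eqref{pointwise}.
\end{proof}

\subsection{The leading term}

\begin{lemma}\label{leading}
Let $I=\av{q^2/D^3}/(8\pi^2)$. Then
$$0\le3\pi(\sqrt\La-\sqrt\kappa)-I\le64\log(1+\sqrt\La).$$
\end{lemma}

\begin{proof}
Use the variables $s=r_1+r_2$, $w=r_1-r_2$ and $t=|q|$, so that $D=s+t^2/2$.
At fixed $r_1,r_2$ we have $t\dd t=r_1r_2\dd X$. For rotation invariant
integrands the measure ${\rm d}k_1\dd k_2/(r_1r_2)$ thus becomes
$$8\pi^2r_1r_2\dd r_1\dd r_2\dd X=4\pi^2\,t\dd s\dd w\dd t .$$
The condition $|X|\le1$ reads $|w|\le t\le s$. The condition $k_1,k_2\in S$
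reads $|w|\le\ell$, where $\ell=\min(s-2\kappa,\,2\La-s)$. Integration over
$w$ gives
\begin{equation}\label{I}
I=\int_{2\kappa}^{2\La}\!{\rm d}s\int_0^s
\frac{t^3\min(t,\ell)}{(s+t^2/2)^3}\dd t .
\end{equation}
We compare the inner integral with
$$\int_0^\infty\frac{t^4\dd t}{(s+t^2/2)^3}
=\frac8{\sqrt{2s}}\int_0^{\pi/2}\sin^4\theta\dd\theta
=\frac{3\pi}{2\sqrt{2s}},$$
where we substituted $t=\sqrt{2s}\tan\theta$. The integral of the right side
over $2\kappa\le s\le2\La$ is $3\pi(\sqrt\La-\sqrt\kappa)$.

Since $\ell\le s$, the two $t$-integrals have the same contribution from
$t\le\ell$. So the comparison integral exceeds the inner integral of \eqref{I}
by a nonnegative amount, which is at most
$$\int_\ell^\infty\frac{t^4\dd t}{(s+t^2/2)^3}
\le\int_\ell^\infty\frac{8\dd t}{t^2+\ell}
\le\int_\ell^\infty\frac{16\dd t}{(t+\sqrt\ell)^2}
=\frac{16}{\ell+\sqrt\ell}.$$
As $s$ runs through $[2\kappa,2\La]$, the variable $\ell$ runs twice through
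$[0,\La-\kappa]$. The total excess is therefore at most
$32\int_0^\La(\ell+\sqrt\ell)^{-1}\dd\ell=64\log(1+\sqrt\La)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{formula} and \ref{remainder},
$$\left|a_2(\La,\kappa)-\frac I{3\pi^2}\right|
\le\frac{140L^2}{48\pi^4}\le19\log^2(1+\La/2).$$
Insert Lemma \ref{leading} and use $64/(3\pi^2)<3$.
\end{proof}

\begin{remark}
(1) The formula $E_2=(V\Omega,\psi_1)$ gives the known value
$a_1=\frac8{3\pi}\log\frac{\La+2}{\kappa+2}$. So the coefficient $a_2+a_1^2$
of $\alpha^2$ in $\mass$ itself is also $\sqrt\La/\pi+O((\log\La)^2)$.

(2) To compare \eqref{a2} with \cite{HS}, use $\sum_{j_1,j_2}c^2=1+X^2$ and
$$\sum_{j_1,j_2}c\,(q\cdot\ep_1)(q\cdot\ep_2)=r_1r_2X(X^2-1),\qquad
\sum_{j_1,j_2}(q\cdot\ep_1)^2=2r_2^2(1-X^2).$$
Then \eqref{a2} becomes exactly the six-term integral over $k_1,k_2$ in
\cite[Lemma 3.8]{HS}. In the arXiv version of that paper, the polar form of
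this integral is printed with the weight $\pi r_1r_2$, where the change of
variables gives $2\pi^2r_1r_2$. For the expression as printed, the limit in
Theorem \ref{main} is thus $1/(2\pi^2)$. This constant factor does not affect
the statement of \cite[Theorem 4.1]{HS}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{HS}
F. Hiroshima and H. Spohn, Mass renormalization in nonrelativistic quantum
electrodynamics, {\it J. Math. Phys.} {\bf 46} (2005), 042302. Statements are
numbered as in arXiv:math-ph/0310043.

\bibitem{Fr}
J. Fr\"ohlich, Existence of dressed one electron states in a class of
persistent models, {\it Fortschr. Phys.} {\bf 22} (1974), 159--198.

\bibitem{HaSe}
C. Hainzl and R. Seiringer, Mass renormalization and energy level shift in
non-relativistic QED, arXiv:math-ph/0205044, 2002.

\bibitem{CH}
I. Catto and C. Hainzl, Self-energy of one electron in non-relativistic QED,
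arXiv:math-ph/0207036, 2002.

\bibitem{Hy}
E. A. Hylleraas, Neue Berechnung der Energie des Heliums im Grundzustande,
sowie des tiefsten Terms von Ortho-Helium, {\it Z. Phys.} {\bf 54} (1929),
347--366.

\bibitem{HI}
F. Hiroshima and K. R. Ito, Mass renormalization in non-relativistic quantum
electrodynamics with spin 1/2, arXiv:math-ph/0412026, 2004.

\bibitem{HO}
F. Hiroshima and S. Osawa, Mass renormalization in the Nelson model,
arXiv:1611.08538, 2016.

\bibitem{Fu}
S. Futakuchi, The effective mass of the Pauli--Fierz electron: a
cutoff-independent lower bound and the breakdown of mass renormalization,
arXiv:2610.34125, preprint, 2026.

\bibitem{RS}
M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV: Analysis
of Operators}, Academic Press, 1978.

\end{thebibliography}
\end{document}
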